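\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{property}[thm]{Property}
\newtheorem*{restated}{Theorem~\ref{thm:odd}}

\newcommand{\YY}[1]{\mathsf{YY}_{#1}}
\newcommand{\Yao}[1]{\mathsf{Y}_{#1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ov}{\overrightarrow}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1:}}

\title{A Short Proof that Odd Yao-Yao Graphs are Not Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Li and Zhan proved that, for every $k\ge 1$, the Yao-Yao graph $\YY{2k+1}$ can have
arbitrarily large stretch factor. We give a short, self-contained proof of their theorem.
For $k\ge2$ we construct point sets whose Yao-Yao graph is a single path, arbitrarily long
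compared with the distance between its ends. The edges of the graph are determined by one
gluing lemma, which rests on comparing two angles of a triangle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a graph on a finite set $\calP\subset\mathbb{R}^2$, with each edge weighted by its
Euclidean length. Its \emph{stretch factor} is the largest ratio, over distinct $p,q\in\calP$,
of their distance in the graph to their Euclidean distance $|pq|$. A family of such graphs
consists of \emph{spanners} if its stretch factors are bounded.

Yao graphs~\cite{FJ,Yao} are a classical source of sparse spanners. Write
$C_u(\gamma_1,\gamma_2]$ for the set of points $v\ne u$ such that the polar angle of $\ov{uv}$
lies in $(\gamma_1,\gamma_2]$ modulo $2\pi$.

\begin{defn}[Yao Graph $\Yao{n}$]
Let $\theta=2\pi/n$. The \emph{cones} of a point $u$ are the sets $C_u(j\theta,(j+1)\theta]$
for $0\le j<n$. In the directed graph $\Yao{n}(\calP)$, every $u\in\calP$ sends one edge into
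each of its cones that meets $\calP$, ending at a closest point of $\calP$ in that cone.
We call this the \emph{Yao step}.
\end{defn}

To bound the in-degrees as well, Li, Wan, Wang and Frieder~\cite{LWWF} added a second step.

\begin{defn}[Yao-Yao Graph $\YY{n}$]
In the \emph{reverse Yao step}, every $u\in\calP$ keeps, in each of its cones, only one
shortest edge among the edges of $\Yao{n}(\calP)$ that arrive at $u$ from that cone. The
surviving edges, with directions ignored, form $\YY{n}(\calP)$.
Ties in both steps are broken arbitrarily.
\end{defn}

Bauer and Damian~\cite{BD} showed that $\YY{6k}$ is a spanner for $k\ge6$, and Li and
Zhan~\cite{LZ} showed that $\YY{2k}$ is a spanner for $k\ge42$. In the other direction,
El Molla~\cite{Molla} gave counterexamples for three cones, and Barba et al.~\cite{Barba} for
five. Jin, Li and Zhan~\cite{JLZ} then settled all the remaining odd cases.

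\begin{thm}[Jin, Li and Zhan~\cite{JLZ}]
\label{thm:odd}
For every integer $k\ge1$, there are finite point sets $\calP_1,\calP_2,\dots$ such that the
stretch factor of $\YY{2k+1}(\calP_m)$ tends to infinity with $m$.
\end{thm}

This paper gives a simpler proof of Theorem~\ref{thm:odd} that relies on no earlier result.
For $k\geq 2$ it shows slightly more: $\YY{2k+1}(\calP_m)$ is a path, and its stretch factor is
at least $(\log_2|\calP_m|)^{c}$ for some $c=c(k)>0$.

\subparagraph{Related Work}
The closest work is~\cite{JLZ}, and we take several ideas from it. Segments are replaced
recursively by zigzags. The parts of a zigzag are treated in order, and each is subdivided
at the projections of the points built before it. A long edge is removed by a shorter incoming
edge, using the fact that with an odd number of cones the reverse of a cone boundary is not a
cone boundary. Fractals were used earlier by Eppstein~\cite{Epp} to show that
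$\beta$-skeletons have unbounded stretch factor.

In~\cite{JLZ} the zigzags run along cone boundaries. The subdivisions are refined to balance
their lengths, the points are grouped into ordered ``hinge sets'', and the edges between
non-adjacent hinge sets are classified by a case analysis. These edges are then cut by a
second family of auxiliary points, placed at geometrically growing scales. We tilt the zigzags
away from the cone boundaries and leave a \emph{gap} at each projection. This permits an
induction on the statement that the graph is a path, and the refinement, the hinge sets and
the auxiliary points all become unnecessary.

\section{Overview of the Construction}
\label{sec:overview}

Suppose that the Yao-Yao graphs of two sets $A$ and $B$ are paths, and that $B$ lies to the
right of $A$ in a roughly horizontal direction. Let $s$ be the right end of $A$ and $t$ the
left end of $B$. The rightward horizontal direction is a cone boundary, so a point of $A$ may
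see $B$ in two cones. If we avoid this, then every Yao edge from $A$ to $B$ ends at $t$. The
leftward horizontal direction, however, bisects a cone, because the number of cones is odd.
Hence these edges all reach $t$ through the same cone, and only the shortest, $\ov{st}$,
survives. The two paths are glued into one.

Now replace a segment by a thin zigzag that is longer by a constant factor, and fill the
zigzag from left to right with recursively built paths. Each new path must avoid the
horizontal lines through the earlier points (Figure~\ref{fig:blocks}). There are finitely many
such lines, so avoiding them costs as little length as we like. Every level of the recursion
therefore multiplies the length by a constant larger than $1$.

We place the points in Section~\ref{sec:points}, find the edges in Section~\ref{sec:edges},
and measure the path in Section~\ref{sec:length}. The case $k=1$ has a direct example, given
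in Section~\ref{sec:length}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
  \draw[gray] (0,0)--(5,2)--(10,0);
  \draw[thick] (0.5,0.2)--(1.7,0.8)--(3.5,1.3)--(4.5,1.8);
  \foreach \x/\y in {0.5/0.2,1.7/0.8,3.5/1.3,4.5/1.8}{
    \fill (\x,\y) circle (1.6pt);
    \draw[dashed] (\x,\y)--(10.3,\y);}
  \foreach \xa/\xb in {5.08/5.42,5.68/6.57,6.93/7.82,8.2/9.3,9.58/9.92}{
    \draw[line width=2.2pt] (\xa,{4-0.4*\xa})--(\xb,{4-0.4*\xb});}
\end{tikzpicture}
\caption{A schematic view of two legs of a zigzag. Horizontal lines through the points already
placed cut the next leg into pieces. Each piece is shrunk (bold) and receives a recursively
built path.}
\label{fig:blocks}
\end{figure}

\section{The Positions of the Points}
\label{sec:points}

Fix $k\ge2$ and let $\theta=2\pi/(2k+1)$. Then $\pi=k\theta+\theta/2\ge5\theta/2$.

\subsection{Some Basic Concepts}

Write $p\prec q$ if $p\neq q$ and the polar angle of $\ov{pq}$ lies in
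$(-3\theta/8,3\theta/8)$, and write $p\preceq q$ if $p\prec q$ or $p=q$. These directions form
a convex cone, so $\prec$ is transitive. The \emph{back cone} of a point $u$ is its cone
\[
C_u(k\theta,(k+1)\theta]=C_u(\pi-\theta/2,\pi+\theta/2].
\]
The following property is immediate from these definitions.

\begin{property}
\label{prop:cone}
If $p\prec q$, then $p$ lies in the back cone of $q$, and $q$ does not lie in the back cone of
$p$. The point $q$ lies in $C_p(0,\theta]$ if it is higher than $p$, and in $C_p(-\theta,0]$
if it is lower.
\end{property}

For distinct points $u,v$, let $R(u,v)$ be the closed rhombus with diagonal $uv$ whose sides
make the angle $\theta/25$ with $uv$.

\begin{property}
\label{prop:rhombus}
If $\ov{uv}$ has polar angle $\pm\theta/3$, then every $z\in R(u,v)$ satisfies
$u\preceq z\preceq v$, and the height of $z$ lies between the heights of $u$ and $v$.
\end{property}

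\begin{proof}
The vectors $\ov{uz}$ and $\ov{zv}$, when nonzero, are within the angle $\theta/25$ of
$\ov{uv}$, and $0<1/3-1/25<1/3+1/25<3/8$.
\end{proof}

Finally, let
\[
\rho=\left(\frac{\cos(\theta/4)}{\cos(\theta/3)}\right)^{1/3}>1 .
\]
To \emph{shrink} a segment is to scale it by $1/\rho$ about its midpoint.

\subsection{The Construction}

For every $m\ge0$ and all distinct points $a,b$, we define a finite sequence $\calP_m(a,b)$ of
points of $R(a,b)$ that starts at $a$ and ends at $b$. Let $\calP_0(a,b)=(a,b)$. We build
$\calP_{m+1}(a,b)$ in three steps.

\topic{Normalization}
Rotating the plane by $\theta$ permutes the cones and adds $\theta$ to the polar angle
$\varphi$ of $\ov{ab}$. Exchanging $a$ and $b$ adds $\pi=k\theta+\theta/2$. Together these
operations can change $\varphi$ by any multiple of $\theta/2$, so we may assume that
$|\varphi|\le\theta/4$. At the end we undo the rotation, and we reverse the sequence if $a$
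and $b$ were exchanged.

\topic{The zigzag}
Shrink $ab$ to $a'b'$, with $a'$ on the left. Let $T$ be a positive integer. Since
$|\varphi|<\theta/3$, we can write $b'-a'=T(e_++e_-)$, where $e_+$ and $e_-$ are nonzero
vectors with polar angles $\theta/3$ and $-\theta/3$. The \emph{zigzag} $Z$ goes from $a'$ to
$b'$ by alternate steps $e_+$ and $e_-$. We call these $2T$ segments its \emph{legs}.
Projecting onto the horizontal axis shows that its length is
\begin{equation}
\label{eq:zigzag}
|Z|=\frac{\cos\varphi}{\cos(\theta/3)}\,|a'b'|\ \ge\ \rho^3|a'b'|=\rho^2|ab| .
\end{equation}
Each leg has an endpoint on $a'b'$ and has length at most $|Z|/T\le2|ab|/T$. So for every
subsegment $uv$ of a leg, all of $R(u,v)$ is within distance $4|ab|/T$ of $a'b'$. The segment
$a'b'$ lies inside $R(a,b)$, and its distance from the boundary is a fixed positive multiple of
$|ab|$. We can therefore fix $T$, depending only on $k$, so that $R(u,v)\subseteq R(a,b)$ for
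all such $uv$.

\topic{The blocks}
Start with the one-point sequence $(a)$, and treat the legs from left to right as follows.
\begin{enumerate}
\item Cut the leg into \emph{pieces} by the horizontal lines through all points listed so far.
\item For each of these pieces, from left to right, shrink it to a segment $uv$ with $u$ on
the left, and append $\calP_m(u,v)$ to the sequence.
\end{enumerate}
After the last leg, append the one-point sequence $(b)$. The result is $\calP_{m+1}(a,b)$, and
it lies in $R(a,b)$ by the choice of $T$. We call the appended sequences \emph{blocks}.

\begin{lemma}
\label{lm:position}
In the normalized position, suppose that a block $B$ with first point $t$ is appended to the
current sequence $A$ with last point $s$. Then:
\begin{itemize}
\item[(P1)] $p\preceq s\prec t\preceq q$ for all $p\in A$ and $q\in B$;
\item[(P2)] for each $p\in A$, the whole of $B$ lies in one cone of $p$.
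\end{itemize}
\end{lemma}

\begin{proof}
The polygonal line formed by $aa'$, $Z$ and $b'b$ is increasing for $\prec$. Along it lie the
point $a$, the shrunk pieces and the point $b$, pairwise disjoint and in the order in which
they are used. By Property~\ref{prop:rhombus}, each block lies between its first and last
points in the order $\preceq$. Transitivity now gives (P1).

Condition (P2) is trivial for $B=(b)$. Otherwise $B$ is built on a piece of a leg. Let $I$ be
the open interval of heights spanned by that piece. By Property~\ref{prop:rhombus}, all heights
of $B$ lie in $I$. No point of $A$ has its height in $I$: the points listed before this leg
were used to cut it, and the other pieces of this leg span intervals disjoint from $I$. So $B$
is entirely higher or entirely lower than any given $p\in A$, and (P2) follows from (P1) and
Property~\ref{prop:cone}.
\end{proof}

\section{The Edges Between Blocks}
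\label{sec:edges}

\begin{defn}[Chain]
A sequence of distinct points is a \emph{chain} if, however ties are broken, its graph
$\YY{2k+1}$ is the path that visits the points in the given order.
\end{defn}

A sequence of one or two distinct points is a chain. Reversing a chain, or rotating it by a
multiple of $\theta$, gives a chain. All the distance comparisons that we need come from the
next lemma.

\begin{lemma}
\label{lm:triangle}
Let $p,q,r$ be distinct points, with $q$ and $r$ in the same cone of $p$. If $p,q\prec r$, or
if $r\prec p,q$, then $|pq|<|pr|$.
\end{lemma}

\begin{proof}
In the possibly degenerate triangle $pqr$, the angle at $p$ is less than $\theta$ and the angle
at $r$ is less than $3\theta/4$. So the angle at $q$ exceeds $\pi-7\theta/4\ge3\theta/4$. It is
thus larger than the angle at $r$, which gives $|pr|>|pq|$.
\end{proof}

\begin{lemma}[Gluing]
\label{lm:glue}
Let $A$ be a chain with last point $s$, and let $B$ be a chain with first point $t$. If (P1)
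and (P2) hold, then $A$ followed by $B$ is a chain.
\end{lemma}

\begin{proof}
Build the Yao-Yao graph of $A\cup B$, with any choices at ties. Call an edge \emph{crossing} if
it has one end in $A$ and the other in $B$. We use Property~\ref{prop:cone} throughout.

\topic{Yao edges inside $A$ and inside $B$}
By (P1), $p\prec q$ for all $p\in A$ and $q\in B$. Lemma~\ref{lm:triangle} then shows that, in
any cone of a point of $A$, the points of $A$ are strictly closer to the apex than the points
of $B$. The same holds with $A$ and $B$ exchanged. Hence the non-crossing Yao edges form a Yao
graph of $A$ and a Yao graph of $B$. Moreover, a point sends a crossing edge only into a cone
that contains no point of its own chain.

\topic{Yao edges from $B$ to $A$}
All of $A$ lies in the back cone of each $q\in B$. If $q\ne t$, this cone also contains $t$, so
$q$ sends no crossing edge. For $p\in A\setminus\{s\}$ we have $p\prec s,t$, and
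Lemma~\ref{lm:triangle} applied in the back cone of $t$ gives
\begin{equation}
\label{eq:closest}
|ts|<|tp| .
\end{equation}
So the only possible edge from $B$ to $A$ is $\ov{ts}$.

\topic{Yao edges from $A$ to $B$}
Let $p\in A$ and $q\in B\setminus\{t\}$. Then $p,t\prec q$, and by (P2) the points $t$ and $q$
share a cone of $p$. Lemma~\ref{lm:triangle} gives $|pt|<|pq|$. So every edge from $A$ to $B$
ends at $t$. The edge $\ov{st}$ is one of them, since $A\setminus\{s\}$ lies in the back cone
of $s$ and $t$ does not.

\topic{The reverse Yao step}
A crossing edge arrives either at $t$ from its back cone, which contains no point of $B$, or
at $s$ from the cone containing $t$, which contains no point of $A$. Thus crossing edges never
compete with non-crossing ones. The surviving non-crossing edges therefore form Yao-Yao graphs
of $A$ and of $B$, which are the two given paths. Among the edges from $A$ to $t$, exactly
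$\ov{st}$ survives, by~\eqref{eq:closest}. So the graph consists of the two paths and the
edge $st$.
\end{proof}

\begin{cor}
\label{cor:chain}
Every $\calP_m(a,b)$ is a chain.
\end{cor}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. The sequence $\calP_{m+1}(a,b)$ grows from
the chain $(a)$ by appending blocks, and each block is a chain by induction or is a single
point. By Lemmas~\ref{lm:position} and~\ref{lm:glue}, the sequence is a chain after each
addition. It remains one when the normalization is undone.
\end{proof}

\section{The Length Between $a$ and $b$ in $\YY{2k+1}(\calP_m)$}
\label{sec:length}

The \emph{length} of a sequence is the sum of the distances between its consecutive points.

\begin{lemma}
\label{lm:length}
The length of $\calP_m(a,b)$ is at least $\rho^m|ab|$.
\end{lemma}

\begin{proof}
This is clear for $m=0$. In the construction of $\calP_{m+1}(a,b)$, the shrunk pieces have
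total length $|Z|/\rho\ge\rho|ab|$, by~\eqref{eq:zigzag}. By induction, the blocks built on
them have total length at least $\rho^{m+1}|ab|$.
\end{proof}

\begin{restated}[restated]
For every integer $k\ge1$, there are finite point sets $\calP_1,\calP_2,\dots$ such that the
stretch factor of $\YY{2k+1}(\calP_m)$ tends to infinity with $m$.
\end{restated}

\begin{proof}
For $k\ge2$, fix distinct points $a,b$ and let $\calP_m=\calP_m(a,b)$. By
Corollary~\ref{cor:chain} and Lemma~\ref{lm:length}, the graph $\YY{2k+1}(\calP_m)$ is a path
from $a$ to $b$ of length at least $\rho^m|ab|$. Its stretch factor is at least $\rho^m$.

The case $k=1$ is due to El Molla~\cite{Molla}. For completeness we verify it on two tilted
rows of points, a device that she also used for $\YY{6}$ (see the account in~\cite{DIW}). Let
$\calP_m$ consist of
\[
u_j=(j,\,2-j/m)\quad\text{and}\quad v_j=(j,\,-2+j/m),\qquad 0\le j\le m .
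\]
Neighbors in a row are at distance at most $\sqrt2$, while the two rows are at least $2$ apart.
Let $j<m$ and consider the three cones of $u_j$. The upper cone $C_{u_j}(0,2\pi/3]$ misses the
lower row. The lower cone $C_{u_j}(4\pi/3,2\pi]$ contains $u_{j+1}$. The remaining cone
contains $u_{j-1}$ if $j>0$, and no point of $\calP_m$ if $j=0$. So $u_j$ sends no Yao edge to
the other row. The same holds for $v_j$, with the upper and lower cones exchanged. Hence every
path from $u_0$ to $v_0$ visits $u_m$ or $v_m$ and has length at least $2m$. Since
$|u_0v_0|=4$, the stretch factor is at least $m/2$.
\end{proof}

\topic{The number of points}
For $k\ge2$, let $N_m$ be the largest size of any $\calP_m(a,b)$, so that $N_0=2$. If $M$
points are listed before a leg, that leg has at most $M+1$ pieces. Treating it therefore
multiplies $M+1$ by at most $N_m+1$. Hence $N_{m+1}\le2(N_m+1)^{2T}\le N_m^{4T+1}$, and so
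$\log_2N_m\le(4T+1)^m$. The stretch factor of $\YY{2k+1}(\calP_m)$ is thus at least
$\rho^m\ge(\log_2|\calP_m|)^c$, where $c=\log\rho/\log(4T+1)$.

\end{document}
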